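\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\cN}{\mathcal N}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\aff}{aff}

\begin{document}

\title{Rotated Sierpi\'nski gaskets intersect\\ in the expected dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two overlapping Sierpi\'nski gaskets of equal size, one rotated through any non-resonant angle, meet in a set of Hausdorff and box dimension $\log_2(9/4)$. The proof is elementary, and settles a conjecture of Neroli.
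\end{abstract}

\section{Introduction}

Let $\omega=e^{2\pi i/3}$, and let $S\subset\CC$ be the Sierpi\'nski gasket in the triangle $\De$ with vertices $1,\omega,\omega^2$. Laying a rotated copy over it produces the \emph{moir\'e pattern} $S\cap\zeta S$, where $|\zeta|=1$. Adding codimensions suggests that this set has dimension $2\dim_H S-2$. The general intersection theorems (see \cite[Chapter 13]{Mat}, and \cite{PST} for recent work) point the same way, but they concern almost every rotation and a positive measure set of translations, and say nothing about a given position.

Call $\zeta$ \emph{resonant} if $\zeta\in\QQ(\omega)$. Neroli \cite{Ner} expressed the dimension of $S\cap\zeta S$ at each resonant $\zeta$ through a finite matrix, and conjectured that its Hausdorff and box dimensions both equal $2\dim_HS-2$ at every other $\zeta$. We prove this, and allow the rotated copy to be translated as well.

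\begin{thm}\label{main}
Let $|\zeta|=1$ and $\zeta\notin\QQ(\omega)$. For every $z\in\CC$ such that the interiors of $\De$ and $\zeta\De-z$ meet,
$$
\dim_H\big(S\cap(\zeta S-z)\big)=\dim_B\big(S\cap(\zeta S-z)\big)=\log_2\frac94=1.1699\ldots
$$
\end{thm}

Neither hypothesis can be dropped: the dimension is $\log_4 6$ for $\zeta=e^{\pi i/3}$ and $z=0$ \cite{Ner}, and triangles which only touch share a single point. For $z=0$, the upper bound was proved for almost every $\zeta$ in \cite{Ner}, using a theorem of Corso and Shmerkin \cite{CS}. The lower bound was left open there even for almost every $\zeta$.

Upper bounds valid in every position go back to Shmerkin \cite{Shm} and Wu \cite{Wu}. We do not use their results, and one argument gives both of our bounds. It does borrow ideas from elsewhere. From Hochman \cite{Hoc} come the use of irrationality to get separation along a subsequence of scales, and the principle that repeated convolution smooths. Collecting the factors of such a convolution from disjoint blocks of digits appears in \cite{Var,KK}, and our pigeonholing of trees is in the manner of Bourgain \cite{Bou}.

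Section 2 sets up a count of intersecting pairs of small triangles. Sections 3 and 4 reduce the theorem to the least and greatest growth rates of this count, and section 5 supplies the arithmetic input. In sections 6 and 7 we show that averaging over an arithmetic progression of positions cannot improve either rate. In section 8 we evaluate these averages, which finishes the proof. Two counting lemmas are proved in the appendix.

\section{Definitions and notation}

Fix a non-resonant $\zeta$, and note that no edge of $\De$ is parallel to an edge of $\zeta\De$. Logarithms are to base $2$, and $\Lambda=\ZZ[\omega]$. Two sets \emph{overlap} if their interiors meet. For $\bi\in\{0,1,2\}^n$, put
$$
u(\bi)=\sum_{k=1}^n2^{n-k}\omega^{i_k}\in\Lambda,\qquad \De_\bi=2^{-n}\big(\De+u(\bi)\big).
$$
These $3^n$ triangles have disjoint interiors, so the points $u(\bi)$ are distinct. We have $S=\bigcap_n\bigcup_{|\bi|=n}\De_\bi\supset\partial\De$.

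\begin{defn}
A \emph{word} of length $n$ is a pair $w=(\bi,\bj)$ with $|\bi|=|\bj|=n$. The \emph{planar system} consists of the maps
$$
T_w:\CC\to\CC,\qquad T_w(x)=2^nx+u(\bi)-\zeta u(\bj).
$$
Each projection $\pi(x)=\operatorname{Re}(\bar ex)$, $|e|=1$, gives a \emph{linear system}
$$
T_w:\RR\to\RR,\qquad T_w(x)=2^nx+\pi\big(u(\bi)-\zeta u(\bj)\big).
$$
A \emph{system} is either of these. In both cases $T_{ww'}=T_{w'}\circ T_w$.
\end{defn}

The convex set $H=\zeta\De-\De$ lies between the discs of radii $1$ and $2$ about the origin. As in \cite{Ner}, the planar system records relative positions: $\De_\bi$ meets $\zeta\De_\bj-z$ if and only if $T_w(z)\in H$, and they overlap if and only if $T_w(z)\in\Int H$. In particular, $T_w^{-1}(H)\subset H$.

\begin{notation}
For a given system,
\begin{itemize}
\item $N_n(x,U)$ is the number of words $w$ of length $n$ with $T_w(x)\in U$;
\item $B$ is the closed ball of radius $10$ about the origin; and
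\item $f\lesssim g$ means $f\le Cg$, with $C$ independent of the lengths of the words involved.
\end{itemize}
\end{notation}

Since $|T_w(0)|\le2(2^n-1)$, for any non-empty word $w$ we have
\begin{equation}\label{trap}
T_w(x)\in B\implies|x|\le6.
\end{equation}

\section{Return lemma}

We first show that overlapping triangles contain smaller ones which overlap by a definite amount.

\begin{lem}\label{return}
There is $\rho\in(0,1/3)$ with the following property. For each compact $Q\subset\Int H$ there is $h$ such that
$$
N_n\big(z,(1-3\rho)H\big)\ge2\qquad\text{for all $z\in Q$ and $n\ge h$.}
$$
\end{lem}

\begin{proof}
A \emph{face} $E$ of $\De$ is a vertex or an edge. Let $\Gamma_E$ be the group generated by the vector joining its ends, which is trivial for a vertex. The \emph{row} of $E$ is the family of triangles $\De+\Gamma_E$. The \emph{cone} of $E$ is the tangent cone of $\De$ at a relative interior point of $E$; it is a $60^\circ$ sector or a half-plane. We use the same terms for faces $E'$ of $\zeta\De$, and call $(E,E')$ \emph{admissible} if the two cones overlap.

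Let $(E,E')$ be admissible and $z\in\aff E'-\aff E$, so that $\aff E$ and $\aff E'-z$ share a point $q$. We claim that the row of $E$ overlaps the row of $E'$ translated by $-z$. Near $q$, each row covers its cone based at $q$, except possibly for the middle third of a half-plane. A $60^\circ$ sector which overlaps a half-plane must overlap one of its outer thirds, unless it equals the middle third, and this would require parallel edges. If both cones are half-planes, then a boundary ray of the first points into the second. So an outer third of the first overlaps the second, and the previous case applies. This proves the claim.

Equivalently, every orbit of the discrete group $\Gamma_E+\Gamma_{E'}$ in $\aff E'-\aff E$ meets $\Int H$. The quotient is compact, so one compact set $Q_0\subset\Int H$ meets all of these orbits, for all admissible pairs.

Now let $z\in\Int H$. The triangles $\De$ and $\zeta\De-z$ overlap and neither contains the other, so their boundaries share at least two points. Let $q$ be one of them. The faces whose relative interiors contain $q$ and $q+z$ form an admissible pair $(E,E')$. After magnification by $2^n$, the triangles $\De_\bi$ along $E$ form a translate of the row of $E$ out to a distance from $q$ which tends to infinity, and similarly for $E'$. Take one triangle containing $q$ from each row, and move a bounded number of places along the rows. For all large $n$, this gives a word $w$ of length $n$ with $T_w(z)\in Q_0$ whose triangles lie within $O(2^{-n})$ of $q$. The two choices of $q$ give two different words.

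Let $Q_1\subset\Int H$ be a compact neighbourhood of $Q_0$. By continuity, each compact $Q\subset\Int H$ has a bound $h(Q)$ such that every $z\in Q$ is sent into $Q_1$ by two different words of the same length, at most $h(Q)$. Choose $\rho$ so that $(1-3\rho)H$ contains $T_w^{-1}(Q_1)$ whenever $0\le|w|\le h(Q_1)$. Given $z\in Q$ and $n\ge h(Q)$, extend each of its two words by successive returns to $Q_1$, and truncate at length $n$.
\end{proof}

We fix this $\rho$, and write
$$
W_0=(1-3\rho)H,\qquad W_1=(1-2\rho)H,\qquad W_2=(1-\rho)H.
$$
For a linear system, the same symbols denote the images of these sets under $\pi$. In either case $W_{k+1}$ contains the $\rho$-neighbourhood of $W_k$. The lemma passes to linear systems, because every compact subset of $\Int\pi H$ is the image of a compact subset of $\Int H$. From now on $h$ is the constant for $Q=W_2$, which serves for all systems at once.

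\section{Covering lemma}

For a given system, put
$$
m_n=\min_{x\in W_2}N_n(x,W_1),\qquad M_n=\max_xN_n(x,B).
$$
Then $m_{n+n'}\ge m_nm_{n'}$, and \eqref{trap} gives $M_{n+n'}\le M_nM_{n'}$. Also $m_n\ge2$ for $n\ge h$. By Fekete's lemma the limits
$$
\alpha^-=\lim_{n\to\infty}\frac{\log m_n}n,\qquad\alpha^+=\lim_{n\to\infty}\frac{\log M_n}n
$$
exist, and $0<\alpha^-\le\alpha^+$. They control the dimensions that we want.

\begin{lem}\label{cover}
For the planar system and any $z\in\Int H$, the set $X=S\cap(\zeta S-z)$ satisfies
$$
\alpha^-\le\dim_HX\le\overline{\dim}_BX\le\alpha^+.
$$
\end{lem}

\begin{proof}
The set $X$ is covered by $N_n(z,H)\le M_n$ triangles $\De_\bi$ with $|\bi|=n$, which gives the last inequality.

For the first, fix $n\ge h$ and a word $w_0$ with $T_{w_0}(z)\in W_0$. Extend $w_0$ in $m_n$ ways by $n$ letters, so that $z$ is sent into $W_1$, and repeat with each extension. Every infinite chain of extensions gives two nested sequences of triangles which meet at each stage, and hence a point of $X$. Push the uniform measure on chains forward to $X$. A disc of radius $2^{-kn}$ meets boundedly many triangles of generation $|w_0|+kn$ in either gasket, so it has measure $O(m_n^{-k})$. The mass distribution principle \cite{Fal} gives $\dim_HX\ge\frac1n\log m_n$.
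\end{proof}

\section{Separation lemma}

We next bound the number of words whose maps nearly coincide. Linear systems can have many exact coincidences, and for these we need two estimates, both proved in the appendix. Let $\tau=(1+\sqrt5)/2$.

\begin{lem}\label{lines}
A line parallel to a non-zero vector of $\Lambda$ contains at most $2^L$ of the points $u(\bi)$, $|\bi|=L$. If it is not parallel to an edge of $\De$, it contains at most $\tau^L$.
\end{lem}

\begin{lem}\label{apriori}
Every linear system has $\alpha^->\log3$. If $\pi$ collapses an edge of $\De$ or $\zeta\De$ to a point, then $\alpha^-\ge\log3+\frac18$.
\end{lem}

\begin{lem}\label{sep}
For each system there is $a\in[0,\alpha^-)$ such that, for infinitely many $L$, no ball of radius $2^{-10L}$ contains $T_w(0)$ for more than $2^{aL}$ words $w$ of length $L$.
\end{lem}

\begin{proof}
\textbf{Case 1:} \emph{the planar system.} We show that $a=0$ works. If not, then for all large $L$ there is a non-zero $(v,v')\in\Lambda^2$ with $|v|,|v'|\le2^{L+1}$ and $|v-\zeta v'|\le2^{1-10L}$. Then $v'\ne0$, and $q_L=v/v'$ lies within $2^{1-10L}$ of $\zeta$. If $q_L\ne q_{L+1}$ then $|q_L-q_{L+1}|\ge2^{-2L-3}$. So $q_L$ is eventually constant, and $\zeta$ is resonant, a contradiction.

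\medskip\noindent
\textbf{Case 2:} \emph{a linear system.} Consider the linear form $f(v,v')=\pi(v-\zeta v')$ on $\Lambda^2\cong\ZZ^4$. Its image is not discrete. Otherwise $\Lambda+\zeta\Lambda$, being invariant under multiplication by $\omega$, would have discrete projections in two independent directions. It would then be a lattice, containing $\Lambda$ with finite index, and $\zeta$ would be resonant.

Let $G_L$ be the rational span of
$$
E_L=\big\{(v,v')\in\Lambda^2:\ |v|,|v'|\le2^{L+1},\ |f(v,v')|\le2^{1-10L}\big\}.
$$
We claim that $\dim G_L\le2$ for infinitely many $L$. Suppose instead that $E_L$ contains three independent vectors for all large $L$. They have an integer normal $\nu_L$ of norm $\lesssim2^{3L}$. Regarding $f$ as a vector in $\RR^4$, Cramer's rule shows that the angle between the lines $\RR f$ and $\RR\nu_L$ is $\lesssim2^{-8L}$. If the lines $\RR\nu_L$ and $\RR\nu_{L+1}$ differ, their angle is $\gtrsim2^{-6L}$. So they eventually all equal $\RR f$, and the image of $f$ is discrete, a contradiction.

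Take a large $L$ with $\dim G_L\le2$. The words to be counted have $(u(\bi),u(\bj))$ in a single coset of $G_L$. If $G_L$ meets $\Lambda\times\{0\}$ or $\{0\}\times\Lambda$ trivially, then one of $\bi,\bj$ determines the other, and there are at most $3^L$ words.

Otherwise $G_L$ is spanned by non-zero vectors $(\lambda,0)$ and $(0,\lambda')$, and Lemma \ref{lines} applies to each coordinate. If $\lambda$ can be taken to be an edge vector of $\De$, then Cramer's rule gives $|\pi(\lambda)|\lesssim2^{-9L}$, and so $\pi(\lambda)=0$ because $L$ is large. The same holds for $\lambda'$, with $\pi(\zeta\lambda')$ in place of $\pi(\lambda)$. These cannot both happen, as the two triangles have no parallel edges.

Since $\tau^2<3<2\tau$, we may therefore take $a=\log3$ if $\pi$ collapses no edge, and $a=\log2\tau$ otherwise. As $2\tau<3.24<3\cdot2^{1/8}$, Lemma \ref{apriori} gives $a<\alpha^-$ in both cases.
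\end{proof}

\section{Clouds and trees}

In this section and the next we fix a system, and average $N_n$ over finite sets of starting points. A \emph{cloud} is a finite non-empty multiset of points. Sums of clouds are taken with multiplicity.

\begin{defn}
For a cloud $Z$, let
$$
\cN^-_n(Z)=\inf_{x+Z\subset W_2}\frac1{|Z|}\sum_{z\in Z}N_n(x+z,W_1),\qquad
\cN^+_n(Z)=\sup_x\frac1{|Z|}\sum_{z\in Z}N_n(x+z,B),
$$
where an empty infimum is $+\infty$. The \emph{gain} $\Phi_n(Z)$ is
$$
\log\cN_n^-(Z)-n\alpha^-\quad\text{in the \emph{lower case}},\qquad
n\alpha^+-\log\cN_n^+(Z)\quad\text{in the \emph{upper case}}.
$$
We write $-e_n$ for the gain of a single point, so that $0\le e_n=o(n)$.
\end{defn}

The gain is invariant under translations of $Z$. Every statement about it below holds in each of the two cases.

\begin{lem}\label{rules}
Let $n,n'\ge h$, and let $Z_\sigma$ be disjoint subclouds of $Z$.
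\begin{itemize}
\item[(a)] If they partition $Z$, then $\Phi_n(Z)\ge\min_\sigma\Phi_n(Z_\sigma)$. In particular, $\Phi_n(Z)\ge-e_n$.
\item[(b)] If they cover all but a proportion at most $2^{-t}$ of $Z$, where $t\ge1$, then
$$\Phi_n(Z)\ge\min\big\{t-e_n,\ \min_\sigma\Phi_n(Z_\sigma)\big\}-1.$$
\item[(c)] Suppose that they partition $Z$, have equal sizes, and have diameters at most $\rho2^{-n}$. If $Z^0$ consists of one point $z_\sigma$ from each, then
$$\Phi_{n+n'}(Z)\ge\Phi_n(Z^0)+\min_\sigma\Phi_{n'}(2^nZ_\sigma).$$
\end{itemize}
\end{lem}

\begin{proof}
An average over $Z$ is a convex combination of the averages over its parts, which gives (a). For (b), the uncovered part is discarded in the lower case, and contributes at most $2^{-t}M_n$ in the upper case.

For (c), we use
$$N_{n+n'}(x+z,U)=\sum_{|w|=n}N_{n'}\big(T_w(x+z),U\big),$$
and note that $T_w(x+Z_\sigma)$ is a translate of $2^nZ_\sigma$, of diameter at most $\rho$. In the lower case, keep only the words with $T_w(x+z_\sigma)\in W_1$; for these, $T_w(x+Z_\sigma)\subset W_2$. In the upper case, \eqref{trap} shows that only words with $T_w(x+z_\sigma)\in B$ contribute. Now average over $z\in Z_\sigma$, and then over $\sigma$.
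\end{proof}

With $a$ as in Lemma \ref{sep}, put
$$
\gamma=\frac{\alpha^--a}3,\qquad\kappa=\frac\gamma{88}<1,
$$
and let $K\ge\max\{h,6/\kappa\}$ be an integer, to be chosen in Lemma \ref{base}. It will matter that $\kappa$ does not depend on $K$.

\begin{defn}
A \emph{tree} is a cloud $(x_\eps)_{\eps\in\{0,1\}^I}$, where $I$ is a finite set of non-negative integers, together with vectors $(v_i)_{i\in I}$ having integer Cartesian coordinates and $2^{\kappa K}\le|v_i|\le2^{K+1}$, such that
$$
\big|2^{(i+1)K}(x_\eps-x_{\eps'})-v_i\big|\le2
$$
whenever $\eps$ and $\eps'$ first differ at $i$ and $\eps_i=1$. We call $\eps_i$ the \emph{bit at level $i$}. A single point is a tree with $I=\varnothing$.
\end{defn}

\begin{lem}\label{extract}
A subset of $B$ which meets at least $2^{8\kappa nK}$ dyadic cubes of side $2^{-nK}$ contains a tree with $I\subset[0,n)$ and $|I|\ge\kappa n$.
\end{lem}

\begin{proof}
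For $i=n,n-1,\ldots,0$, we construct a family $\mathcal Y_i$ of dyadic cubes of side $2^{-iK}$. Each will contain a tree taken from the given set, and these trees will have the same levels, all in $[i,n)$, and the same vectors. Let $\mathcal Y_n$ consist of the given cubes, with one point chosen in each.

Call a cube of side $2^{-iK}$ \emph{rich} if it contains more than $4^{\kappa K+1}$ members of $\mathcal Y_{i+1}$. If at least half of $\mathcal Y_{i+1}$ lies outside the rich cubes, let $\mathcal Y_i$ consist of all cubes containing a member, and keep one tree in each. Then $|\mathcal Y_{i+1}|\le2^{3+2\kappa K}|\mathcal Y_i|$.

Otherwise there are at least $2^{-1-2K}|\mathcal Y_{i+1}|$ rich cubes. Each contains two members which differ by a translation $2^{-(i+1)K}v$, where $v$ is an integer vector with $2^{\kappa K}\le|v|\le2^{K+1}$. At most $4^{K+1}$ vectors can occur. Let $\mathcal Y_i$ consist of the rich cubes with the commonest one, and in each of these unite the two trees, adding the level $i$ to $I$. Then $|\mathcal Y_{i+1}|\le2^{3+4K}|\mathcal Y_i|$.

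Since $|\mathcal Y_0|\le2^9$, we obtain
$$8\kappa nK\le9+3n+2\kappa nK+4K|I|.$$
The result follows because $9+3n\le2\kappa nK$.
\end{proof}

Call $\ell$ \emph{good} if $\ell=\lfloor L/K\rfloor$ for some $L$ given by Lemma \ref{sep}. The next lemma says that a block of good length supplies a new tree at negligible cost.

\begin{lem}\label{branch}
As $\ell\to\infty$ through good values, every cloud $Z$ of diameter at most $\rho2^{-\ell K}$ satisfies
$$
\Phi_{12\ell K}(Z)\ge\min\Big\{\gamma\ell K,\ \inf_A\Phi_{11\ell K}\big(2^{\ell K}Z+A\big)\Big\}-o(\ell),
$$
uniformly in $Z$. Here $A$ ranges over trees with at least $11\kappa\ell$ levels in $[0,11\ell)$.
\end{lem}

\begin{proof}
Write $t=\ell K$, and fix $z_0\in Z$ and a translation $x$. Let $X$ be the multiset of those points $T_w(x+z_0)$, $|w|=t$, which lie in $W_1$ (lower case) or in $B$ (upper case).

Prefixing a fixed word of length $L-t$ translates all the points $T_w(0)$ equally. So, for large $\ell$, Lemma \ref{sep} shows that a cube of side $2^{-11t}$ contains at most $2^{aL}\le2^{(a+\gamma)t}$ elements of $X$. Any $2^{(\alpha^--\gamma)t}$ elements therefore meet at least $2^{\gamma t}$ such cubes. By Lemma \ref{extract} with $n=11\ell$, they include a tree $A$ of the stated kind. Removing trees one at a time, we partition $X$ into such trees and a remainder of size less than $2^{(\alpha^--\gamma)t}$.

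The words belonging to a tree $A$ carry $x+Z$ to the cloud $A+2^t(Z-z_0)$. In the lower case this cloud lies in $W_2$, and $|X|\ge m_t$, so that for large $\ell$ the trees contain at least $m_t/2$ elements. Hence
$$\cN^-_{12t}(Z)\ge\tfrac12m_t\inf_A\cN^-_{11t}(2^tZ+A).$$
In the upper case, $|X|\le M_t$, and by \eqref{trap} no other words contribute. Hence
$$\cN^+_{12t}(Z)\le M_t\sup_A\cN^+_{11t}(2^tZ+A)+2^{(\alpha^+-\gamma)t}M_{11t}.$$
Taking logarithms gives the result.
\end{proof}

\section{Averaging theorem}

A sum of many trees contains long approximate progressions at many scales. We show that if progressions had a positive rate of gain then so would such sums, and then remove the trees one by one using Lemma \ref{branch}.

\begin{defn}
A \emph{$k$-progression} is a cloud $(y_j)_{0\le j<2^k}$ such that
$$|y_j-y-jd|\le|d|/4\quad\text{for all $j$},$$
for some $y$ and some \emph{step} $d$ with $\rho/16\le2^k|d|\le\rho/8$.

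A \emph{$j$-forest} is a sum of $j$ trees, and its bits are all the bits of those trees. The statement $\mathrm G(j,b)$ is the following: there is $g>0$ such that, for all large $n$, every $j$-forest $Z$ with at least $bn$ bits at levels in $[0,n)$ has $\Phi_{nK}(Z)\ge gn$.
\end{defn}

Two points of a tree whose bits first differ at level $i$ are within $4\cdot2^{-iK}$ of each other. Fixing the values of some bits partitions a forest into forests of equal size. So by Lemma \ref{rules}(a), we may fix any bits that we like when bounding the gain from below.

We shall cut forests into pieces as follows. Let $0=n_0<\dots<n_q=n$. Suppose that $Z$ has no bits at levels $\ge n$ and that, for $0<p<q$, any two points whose bits agree below level $n_p$ are within $\rho2^{-n_pK}$. Repeated use of Lemma \ref{rules}(c) gives
\begin{equation}\label{cut}
\Phi_{nK}(Z)\ge\sum_{p=0}^{q-1}\min_{Z_p}\Phi_{(n_{p+1}-n_p)K}(Z_p).
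\end{equation}
Here $Z_p$ ranges over the forests obtained from $Z$ by fixing all bits at levels outside $[n_p,n_{p+1})$ and magnifying by $2^{n_pK}$, which lowers the remaining levels by $n_p$.

\begin{lem}\label{base}
Suppose that, for some $g_0\in(0,1)$ and all large $k$, every $k$-progression $Y$ has $\Phi_k(Y)\ge g_0k$. Then $K$ and an even integer $R$ can be chosen so that $\mathrm G(R,\kappa R/4)$ holds.
\end{lem}

\begin{proof}
For large $K$, put $k=\lfloor\kappa K/8\rfloor$ and $V=2^{4k}\le2^{\kappa K/2}$. There are at most $4^{K+3}$ possible vectors $v_i$ in a tree. Choose an even $R$ with $\kappa R/8\ge4^{K+3}V$.

Let $Z$ be an $R$-forest with at least $\kappa Rn/4$ bits at levels in $[0,n)$. At least $\kappa n/8$ of these levels carry at least $\kappa R/8$ bits each. For large $n$, we can select at least $\kappa n/30$ such levels in $[1,n-2]$, pairwise at least $3$ apart. At each selected level, choose $V$ bits whose trees have the same vector there. Fix all other bits.

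Cut $[0,n)$ into the intervals $[i-1,i+2)$, for selected $i$, and intervals of length one. No cut point $n_p$ is a selected level. So two points whose bits agree below $n_p$ are within
$$\sum_{i>n_p}4V2^{-iK}\le\rho2^{-n_pK},$$
and \eqref{cut} applies. Each interval of length one contributes $-e_K$.

For an interval $[i-1,i+2)$, the cloud $Z_p$ has the form $(y_\eps)_{\eps\in\{0,1\}^V}$, where
$$
\big|y_\eps-y_0-|\eps|d\big|\le2V2^{-2K}\le|d|/4.
$$
Here $|\eps|$ is the number of ones in $\eps$, and $d=2^{-2K}v$ for the common vector $v$. Divide the integers into ranges of $2^k$ consecutive values. For each range, remove from $Z_p$ as many disjoint subclouds $Y$ as possible which contain exactly one point for each value of $|\eps|$ in that range. The binomial coefficients $\binom Vj$ are unimodal and at most $2^V/\sqrt V$, so the proportion of $Z_p$ left over is at most $2^k\cdot2/\sqrt V=2^{1-k}$.

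Choose an integer $s$ with $\rho/16\le2^s|d|\le\rho/8$, and note that $K-O(1)\le s\le2K$. Each $2^{s-k}Y$ is a $k$-progression, and so has diameter at most $\rho$. Apply Lemma \ref{rules}(c) twice, first with one part and then with single points as the parts. This gives
$$
\Phi_{3K}(Y)\ge-e_{s-k}+\Phi_k(2^{s-k}Y)-e_{3K-s}\ge g_0k-o(K).
$$
By Lemma \ref{rules}(b), $\Phi_{3K}(Z_p)\ge g_0k-o(K)\ge g_0\kappa K/10$ for large $K$. Altogether,
$$
\Phi_{nK}(Z)\ge n\left(\frac{g_0\kappa^2K}{300}-e_K\right),
$$
and the bracket is positive for large $K$.
\end{proof}

\begin{lem}\label{step}
For any fixed $K$, any $j\ge1$ and any $b\ge0$, the statement $\mathrm G(j+1,b+\kappa/2)$ implies $\mathrm G(j,b)$.
\end{lem}

\begin{proof}
Let $g$ be the constant in the hypothesis, and choose $c$ with $4j2^{-cK}\le\rho$. Let $\ell$ be a large good integer, and put $m=11\ell$.

Let $Z$ be a $j$-forest with at least $bn$ bits at levels in $[0,n)$. Divide $[0,n)$ into consecutive intervals of length $m$, ignoring a final remainder. Call an interval \emph{dense} if it carries at least $(b-\kappa/4)m$ bits. No interval carries more than $jm$ bits, so at least $\kappa n/(4jm)-1$ are dense. For large $n$, we can therefore select at least $\kappa n/(10jm)$ dense intervals, no two adjacent, and excluding the first and last intervals. Fix all bits except those which lie in a selected interval and not in its first $c$ levels.

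Extend each selected interval by $\ell$ levels to the left, and cut $[0,n)$ at the ends of the extended intervals. Every cut point is followed by at least $c$ levels without bits, so \eqref{cut} applies. The gaps between the extended intervals have no bits and have length at least $\ell$. Together they contribute at least $-n\sup_{t\ge\ell}e_{tK}/t$.

For an extended interval, $Z_p$ has bits only at levels in $[\ell+c,12\ell)$, so its diameter is at most $\rho2^{-\ell K}$. For any tree $A$ in Lemma \ref{branch}, the cloud $2^{\ell K}Z_p+A$ is a $(j+1)$-forest with at least
$$(b-\kappa/4)m-jc+\kappa m\ge(b+\kappa/2)m$$
bits at levels in $[0,m)$. By that lemma and the hypothesis,
$$\Phi_{12\ell K}(Z_p)\ge\min\{\gamma\ell K,gm\}-o(\ell)\ge g'\ell,$$
where $g'>0$ does not depend on $\ell$. Hence
$$
\Phi_{nK}(Z)\ge n\left(\frac{\kappa g'}{110j}-\sup_{t\ge\ell}\frac{e_{tK}}t\right),
$$
and the bracket is positive when $\ell$ is large enough.
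\end{proof}

Together, the two lemmas determine the growth rates from averages over progressions.

\begin{thm}\label{average}
Suppose that, as $k\to\infty$ and uniformly over $k$-progressions $Y$,
$$
\cN_k^-(Y)\ge2^{(\beta-o(1))k}\qquad\text{and}\qquad\cN_k^+(Y)\le2^{(\beta+o(1))k}.
$$
Then $\alpha^-=\alpha^+=\beta$.
\end{thm}

\begin{proof}
If $\alpha^-<\beta$, the hypothesis of Lemma \ref{base} holds in the lower case. If $\alpha^+>\beta$, it holds in the upper case. Either way we obtain $\mathrm G(R,\kappa R/4)$, and $R/2$ applications of Lemma \ref{step} give $\mathrm G(R/2,0)$. A single point is an $(R/2)$-forest, so $-e_{nK}\ge gn>0$ for large $n$, which is false. Thus $\beta\le\alpha^-\le\alpha^+\le\beta$.
\end{proof}

\section{Proof of Theorem 1.1}

It remains to evaluate the averages in Theorem \ref{average}. Averaging along a progression amounts to projecting along its step, so we treat the linear systems first and then the planar one.

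Let $Y$ be a $k$-progression with step $d$. In the planar system, let $\pi$ be a projection with kernel $\RR d$, and write $m_n^\pi,M_n^\pi$ for the quantities of section 4 in its linear system. In a linear system, let $\pi$ be the map to a point, and put $m_n^\pi=M_n^\pi=9^n$.

\begin{lem}\label{project}
There are constants $C$ and $h'$, independent of $Y$, such that for all large $k$,
$$
\cN_k^+(Y)\le C2^{-k}M_k^\pi\qquad\text{and}\qquad\cN_k^-(Y)\ge2^{-k}m^\pi_{k-h'}.
$$
\end{lem}

\begin{proof}
Let $|w|=k$. The points $T_w(x+y_j)$ lie within $\rho/32$ of a progression whose step $2^kd$ has length between $\rho/16$ and $\rho/8$. So boundedly many of them lie in $B$. If any does, then $|\pi T_w(x+y)|\le11$, and at most $2M_k^\pi$ words satisfy this. The first inequality follows.

For the second, suppose that $x+Y\subset W_2$, and let $j_0=2^{k-1}$. Choose $h_1\ge h$ with $2^{h_1}\ge400/\rho$. By Lemma \ref{return}, there is a word $w_0$ of length $h_1$ with $z=T_{w_0}(x+y_{j_0})\in W_0$. By the same lemma, at least $m^\pi_{k-h_1-h}$ words $w$ of length $k-h_1$ satisfy $\pi T_w(z)\in\pi W_0$.

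For such a word, there is $q\in W_0$ with $q-T_w(z)\in\RR d$, and $|q-T_w(z)|\le6\cdot2^{k-h_1}$. Hence there is an integer $i$ with $|i|<2^{k-1}$ such that $T_w(z)+i2^kd$ lies within $\rho/16$ of $q$. Then $T_{w_0w}(x+y_{j_0+i})$ lies within $\rho/8$ of $q$, and so in $W_1$. This proves the second inequality with $h'=h_1+h$.
\end{proof}

By Lemma \ref{project} and Theorem \ref{average}, every linear system has
$$\alpha^-=\alpha^+=\beta_1:=\log\frac92.$$

We need this uniformly in the projection. Fix $\delta>0$ and a projection $\pi_0$. Using Lemma \ref{return} for the last $h$ letters, we can choose $n_0$ such that
$$
N_{n_0}(\pi_0z,\pi_0W_0)\ge2^{(\beta_1-\delta)n_0}\ \text{ for all }z\in W_2,\qquad 2M^{\pi_0}_{n_0}\le2^{(\beta_1+\delta)n_0},
$$
where $W_0$ and $W_2$ are the planar sets. Only finitely many words are involved, and $W_1$ contains a neighbourhood of $W_0$. So every $\pi$ close enough to $\pi_0$ satisfies
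$$
m^\pi_{n_0}\ge2^{(\beta_1-\delta)n_0},\qquad M^\pi_{n_0}\le2M^{\pi_0}_{n_0}\le2^{(\beta_1+\delta)n_0}.
$$
For $n\ge h$ we also have
$$m_n^\pi\ge(m^\pi_{n_0})^{\lfloor(n-h)/n_0\rfloor},\qquad M_n^\pi\le9^{n_0}(M^\pi_{n_0})^{\lfloor n/n_0\rfloor}.$$
Covering the circle of projections by finitely many such neighbourhoods, we find that $\frac1n\log m_n^\pi$ and $\frac1n\log M_n^\pi$ tend to $\beta_1$ uniformly in $\pi$.

Lemma \ref{project} now shows that the planar system satisfies the hypothesis of Theorem \ref{average} with $\beta=\beta_1-1=\log\frac94$. So both of its growth rates equal $\log\frac94$, and Theorem \ref{main} follows from Lemma \ref{cover}. \qed

\appendix

\section{Proofs of Lemmas 5.1 and 5.2}

\begin{proof}[Proof of Lemma \ref{lines}]
Apply a linear form which is constant on the line. After an affine change of scale, and in some order, its values at the three vertices of $\De$ are $0,c,b$, where $c$ is even and $b$ is odd. Moreover, $c=0$ exactly when the line is parallel to an edge. We must count the solutions of
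$$\sum_{k=0}^{L-1}2^kd_k=x,\qquad d_k\in\{0,c,b\},$$
where $0$ and $c$ count as different digits. Choose the digits in turn, with remainders $x_0=x$ and $x_{k+1}=(x_k-d_k)/2$. If $x_k$ is odd then $d_k=b$, and otherwise there are two choices. This gives the bound $2^L$.

Suppose that $c\ne0$, and let $2^j$ be the largest power of $2$ dividing $c$. Since $c\equiv0\pmod{2^j}$, the parities of $x_k,\ldots,x_{k+j-1}$ are determined by $x_k$, whatever choices are made. Let $\Psi(x_k)=\tau^r$, where $r$ is the number of these which are even.

If $x_k$ is even, its two successors give opposite parities to $x_{k+j}$. So their values of $\Psi$ sum to $(1+\tau)\Psi(x_k)/\tau=\tau\Psi(x_k)$. If $x_k$ is odd, its one successor has $\Psi\le\tau\Psi(x_k)$. As $1\le\Psi\le\tau^j$, there are at most $\tau^{L-j}\tau^j$ choices for the first $L-j$ digits when $j\le L$.

These determine the last $j$ digits. Indeed, the positions of the digit $b$ among them are determined by $x_{L-j}$, and the positions of $c$ then follow from the uniqueness of binary expansions. If $j>L$, the same argument gives at most one solution.
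\end{proof}

\begin{proof}[Proof of Lemma \ref{apriori}]
The two triangles play symmetric roles, so we may assume that a collapsed edge, if there is one, belongs to $\De$. For $y\in\pi\De$, let $r_n(y)$ be the number of $\bi$ of length $n$ with $y\in\pi\De_\bi$. We claim that for some $b>0$,
\begin{equation}\label{few}
\{y:r_n(y)<2^{bn}\}\ \text{is covered by $\lesssim2^{0.55n}$ of the intervals $\pi\De_\bi$, $|\bi|=n$,}
\end{equation}
and that we may take $b=1/8$ if an edge is collapsed.

Identify $\pi\De$ affinely with $[0,1]$, so that the intervals $\pi\De_\bi$ are generated by the maps $y/2$, $(y+t)/2$ and $(y+1)/2$, with $0\le t\le1/2$. If an edge is collapsed then $t=0$, and $r_n(y)\ge2^k$, where $k$ is the number of zeros among the first $n$ binary digits of $y$. Since $\sum_{k\le n/8}\binom nk\le2^{0.55n}$, the claim holds with $b=1/8$.

In general, build the sequences $\bi$ with $y\in\pi\De_\bi$ one letter at a time. There is always at least one choice, and we say that a step \emph{splits} if there are more. If $r_n(y)<2^{bn}$, then some such sequence has fewer than $bn$ splitting steps. At any other step, the rescaled position of $y$ is either less than $t/2$, forcing the left map, or greater than $(1+t)/2$, forcing the right map. After a forced left step the position is less than $t$, so a forced right step cannot follow. The sequence is thus determined by its splitting steps, the letters used there, and the first left step of each run between them. This leaves at most
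$$3^{bn}\Big(\sum_{k\le bn+1}\binom nk\Big)^2$$
possibilities, and \eqref{few} holds for small $b$.

Now let $x\in W_2$, and put $y(\bj)=2^{-n}\pi(\zeta u(\bj))-x$ for $|\bj|=n$. The intervals $\pi\De$ and $\pi(\zeta\De)-x$ share a subinterval whose length is bounded below. The intervals $\pi(\zeta\De_\bj)$ of any one generation cover $\pi(\zeta\De)$. So, for some $n_0$ independent of $x$, at least $3^{n-n_0}$ of the points $y(\bj)$ lie in $\pi\De$.

The $u(\bj)$ are distinct lattice points of modulus less than $2^n$, so each interval $\pi\De_\bi$ contains $y(\bj)$ for $\lesssim2^n$ choices of $\bj$. Since $1.55<\log3$, it follows from \eqref{few} that, for large $n$, at least $\frac123^{n-n_0}$ choices of $\bj$ have $r_n(y(\bj))\ge2^{bn}$.

Finally, $y(\bj)\in\pi\De_\bi$ means precisely that $T_{(\bi,\bj)}(x)\in-\pi\De$, and $-\pi\De$ is a compact subset of $\Int\pi H$. By Lemma \ref{return}, each of these words extends by a fixed number of letters to one sending $x$ into $W_1$. Hence $\alpha^-\ge\log3+b$.
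\end{proof}

\end{document}
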